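\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dt}{D^{t}_{h}}
\newcommand{\Dx}{D^{x}_{y}}

\begin{document}

\title[The porous medium equation via level sets]{Optimal regularity for the porous medium equation\\ via level sets and heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal space-time Sobolev estimates of Gess, Sauer and Tadmor for the forced porous medium equation are derived by a short argument in physical space. Each smoothed level set of the solution is written as a superposition of heat kernels, and the solution is recovered by the layer cake formula. The same computation covers powers of the solution and data of higher integrability, and it reaches the critical order of differentiability in time.
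\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of the optimal Sobolev regularity of entropy solutions to
\begin{equation}\label{pme}
\left\{\begin{aligned}
\partial_t u-\Delta u^{[m]}&=S &&\text{in }(0,T)\times\R^d,\\
u(0)&=u_0 &&\text{in }\R^d.
\end{aligned}\right.
\end{equation}
Here $m>1$, $0<T<\infty$, $u^{[m]}:=|u|^{m-1}u$, and the data $u_0$ and $S$ are integrable. The diffusivity $m|u|^{m-1}$ vanishes at $u=0$ and is unbounded for large $|u|$, and a proof has to deal with both effects.

The early Sobolev estimates of Ebmeyer \cite{Ebm} and of Tadmor and Tao \cite{TT} give less than one derivative in space. Gess \cite{Ges} reached the optimal spatial order for data in $L^1\cap L^{1+\eps}$. Gess, Sauer and Tadmor \cite{GST} then obtained mixed regularity in time and space for $L^1$ data, and tested its optimality by scaling and on the Barenblatt solution. Their proof combines two microlocal averaging lemmata, Fourier multiplier bounds, real interpolation, Besov spaces of dominating mixed smoothness, and a separate argument for higher integrability. Our purpose is to replace these tools by one explicit formula.

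The first result is their main theorem \cite[Theorem 1.1]{GST}. We state it with a bound that is linear in the data, which implies their bound $\|u_0\|_{L^1}^m+\|S\|_{L^1}^m+1$.

\begin{thm}\label{thm:L1}
Let $u$ be the entropy solution to \eqref{pme} with $u_0\in L^1(\R^d)$ and $S\in L^1((0,T)\times\R^d)$.
\begin{enumerate}
\item[(i)] For $p\in(1,m]$ put
\[
\kappa_t:=\frac{m-p}{p(m-1)},\qquad \kappa_x:=\frac{2(p-1)}{p(m-1)}.
\]
If $\sigma_t\in[0,\kappa_t)\cup\{0\}$ and $\sigma_x\in[0,\kappa_x)$, then
\[
\|u\|_{W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))}\lesssim 1+\|u_0\|_{L^1}+\|S\|_{L^1}.
\]
\item[(ii)] For $s\in[0,1]$ put $p:=s(m-1)+1$, $\kappa_t:=(1-s)/p$ and $\kappa_x:=2s/p$. If $\calo\subset\subset\R^d$, $q\in[1,p]$, $\sigma_t\in[0,\kappa_t)\cup\{0\}$ and $\sigma_x\in[0,\kappa_x)\cup\{0\}$, then
\[
\|u\|_{W^{\sigma_t,q}(0,T;W^{\sigma_x,q}(\calo))}\lesssim 1+\|u_0\|_{L^1}+\|S\|_{L^1}.
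\]
\end{enumerate}
\end{thm}

Powers of the solution and data of higher integrability only change the exponents in our argument. We therefore prove the following statement, whose case $\rho=\mu=1$ contains Theorem \ref{thm:L1}(i).

\begin{thm}\label{thm:main}
Let $\rho,\mu,p\in[1,\infty)$ satisfy $\rho<\mu p\le m-1+\rho$, and put
\[
\kappa_t:=\frac{m-1+\rho-\mu p}{p(m-1)},\qquad \kappa_x:=\frac{2(\mu p-\rho)}{p(m-1)}.
\]
Let $u$ be the entropy solution to \eqref{pme} with $u_0,S\in L^1\cap L^\rho$. If $\sigma_t\in[0,\kappa_t]$ and $\sigma_x\in[0,\kappa_x)$, then
\[
\|u^{[\mu]}\|_{W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))}\lesssim\big(1+\|u_0\|_{L^\rho}+\|S\|_{L^\rho}\big)^{\mu}.
\]
\end{thm}

The case $\mu=1$, $\rho>1$ contains \cite[Theorem 1.2(ii)]{GST}. The endpoint $\sigma_t=\kappa_t>0$ and the time regularity of powers are not in \cite{GST}. The remaining regularity statements of that paper, its Theorem 1.2(i) and Corollary 1.3, follow from Theorem \ref{thm:L1}(ii) and the next corollary.

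\begin{cor}\label{cor:powers}
Let $\mu\in[1,m]$, and let $u$ be as in Theorem \ref{thm:L1}.
\begin{enumerate}
\item[(i)] If $u_0,S\in L^1\cap L^\rho$ with $\rho>1$, $p\in(1,\frac{m-1+\rho}{\mu})$ and $\sigma_x\in[0,\frac{2(\mu p-1)}{p(m-2+\rho)})$, then
\[
\|u^{[\mu]}\|_{L^p(0,T;W^{\sigma_x,p}(\R^d))}\lesssim\big(1+\|u_0\|_{L^1\cap L^\rho}+\|S\|_{L^1\cap L^\rho}\big)^\mu.
\]
\item[(ii)] If $\calo\subset\subset\R^d$, $q\in[1,\frac m\mu]$ and $\sigma_x\in[0,\frac{2\mu}{m})$, then
\[
\|u^{[\mu]}\|_{L^q(0,T;W^{\sigma_x,q}(\calo))}\lesssim\big(1+\|u_0\|_{L^1}+\|S\|_{L^1}\big)^\mu.
\]
\end{enumerate}
\end{cor}

The proof starts from the kinetic form of \eqref{pme}. Extend $u$ by zero in time. For $v>0$, the forcing, the dissipation and the two boundary values in time combine into one measure $\nu$ with
\begin{equation}\label{kin}
\big(\partial_t-mv^{m-1}\Delta\big)\one_{u>v}=\partial_v\nu .
\end{equation}
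For each $v$ this is a heat equation. We solve it with the heat kernel and integrate against a bump function in $v$. This represents a smoothed level set $Z(u/\lambda)$ as a superposition of heat kernels with diffusivity of size $\lambda^{m-1}$. In $L^1$, it therefore has one derivative in time and two in space, in the sense of finite differences. Since it is also bounded, these bounds pass to $L^p$ by the inequality $|g|^p\lesssim|g|$. One integration in $\lambda$ finishes the proof, and the conditions $\sigma_x<\kappa_x$ and $\sigma_t\le\kappa_t$ give convergence at $\lambda=0$ and $\lambda=\infty$, respectively. Apart from the definition of entropy solutions, we quote only the classical description of $W^{\sigma,p}$ by higher differences.

\medskip
\textbf{Comments on the literature:} Kinetic formulations are due to Lions, Perthame and Tadmor \cite{LPT} and, in the form used here, to Chen and Perthame \cite{CP}. Inverting the kinetic operator, integrating by parts in $v$, and separating small from large velocities are ideas of the averaging method in \cite{TT,Ges,GST}. That method was carried over to stochastic equations in \cite{BGW} and to singular-degenerate equations in \cite{LS}.

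Gess and Sauer \cite{GS} streamlined it while extending it to nonlocal operators with variable coefficients. They avoid homogeneous spaces, decompose along level sets of the diffusivity, and observe that one needs only a bound on the dissipation measure that is uniform in $v$. We use this last observation too. Their proof still relies on frequency decompositions in both variables and on interpolation of spaces of dominating mixed smoothness. It covers operators that are not translation invariant, which ours does not.

The closest precedent for our representation formula is the work of Hao, Wu and Zhang \cite{HWZ} on kinetic Fokker--Planck equations with nonlinear diffusion. They use a Duhamel formula in which the kernel is differentiated with respect to the kinetic level. From estimates on its Littlewood--Paley blocks they obtain Besov bounds in the phase variables, integrated in time, for data in $L^1\cap L^2$. Averaging lemmata for transport operators were proved in physical space by Jabin and Vega \cite{JV} and by Golse and Perthame \cite{GP}. Estimating a solution with $L^1$ data one level at a time is familiar from Boccardo and Gallou\"et \cite{BG}.

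What we add is the use of the Duhamel formula on a single bounded level set, with finite differences in time as well as in space. The target norm of each level set can then be estimated directly, including its lower order terms.

\medskip
\textbf{Structure of this work:} Section \ref{sec:spaces} contains two elementary inequalities for finite differences. The estimate for level sets is proved in Section \ref{sec:level}, and the results above are deduced in Section \ref{sec:appl}. Appendix \ref{app:kin} derives \eqref{kin} and the bound on $\nu$ from the definition of entropy solutions. Appendix \ref{app:heat} bounds the differences of the heat kernel.

\section{Notation and Function Spaces}\label{sec:spaces}

Constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $m$, $T$, $\calo$ and the exponents, but not on the solution or the data. We write $\|\cdot\|_p$ for the norm of $L^p(\R^{1+d})$, and extend functions on $(0,T)\times\R^d$ by zero. The spaces $W^{\sigma,p}$ are the Sobolev--Slobodecki\u{\i} spaces, with $W^{0,p}=L^p$. For $\sigma\in(0,1)$, an interval $I$ and a Banach space $X$,
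\[
\|g\|_{W^{\sigma,p}(I;X)}^p=\int_I\|g(t)\|_X^p\dd t+\int_I\int_I\frac{\|g(t)-g(s)\|_X^p}{|t-s|^{1+\sigma p}}\dd s\dd t .
\]
We use second differences in time and third differences in space:
\begin{align*}
\Dt g(t,x)&:=g(t+2h,x)-2g(t+h,x)+g(t,x),\\
\Dx g(t,x)&:=g(t,x+3y)-3g(t,x+2y)+3g(t,x+y)-g(t,x).
\end{align*}

Let $1\le p<\infty$, let $\sigma>0$ be a non-integer, and let $j>\sigma$ be an integer. It is classical (see \cite[Sections 2.2.2 and 2.5.12]{Tri}) that for $g\in L^p(\R^n)$
\begin{equation}\label{classical}
\|g\|_{W^{\sigma,p}(\R^n)}^p\sim\|g\|_{L^p}^p+\int_{\R^n}\frac{\|\delta_z^jg\|_{L^p}^p}{|z|^{n+\sigma p}}\dd z,\qquad \delta_zg:=g(\cdot+z)-g.
\end{equation}
For $\sigma_t\in[0,1)$ and $\sigma_x\in(0,2)\setminus\{1\}$, abbreviate
\[
\alpha:=p\sigma_t,\qquad\beta:=p\sigma_x/2,\qquad \|g\|_W:=\|g\|_{W^{\sigma_t,p}(\R;W^{\sigma_x,p}(\R^d))}.
\]
Apply \eqref{classical} in $x$, and then in $t$ to the scalar functions $g(\cdot,x)$ and $\Dx g(\cdot,x)$. By Fubini's theorem,
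\begin{equation}\label{norm}
\|g\|_W^p\sim\|g\|_p^p+\int\frac{\|\Dt g\|_p^p}{|h|^{1+\alpha}}\dd h+\int\frac{\|\Dx g\|_p^p}{|y|^{d+2\beta}}\dd y+\iint\frac{\|\Dt\Dx g\|_p^p}{|h|^{1+\alpha}|y|^{d+2\beta}}\dd h\dd y .
\end{equation}
The two terms involving $h$ are omitted if $\sigma_t=0$.

\begin{lem}\label{lem:mixed}
Assume $\theta:=1-\alpha-\beta>0$ and $0<B_0\le\min\{B_t,B_x\}$. Let $g:\R^{1+d}\to[0,1]$ satisfy, for all $h$ and $y$,
\[
\|g\|_1\le B_0,\qquad\|\Dt g\|_1\le B_t|h|,\qquad\|\Dx g\|_1\le B_x|y|^2 .
\]
Then $\|g\|_W^p\lesssim B_0^\theta B_t^\alpha B_x^\beta$.
\end{lem}

\begin{proof}
Put $b:=B_t/B_0\ge1$, $c:=B_x/B_0\ge1$ and
\[
\omega_t:=\min\{1,b|h|\},\qquad\omega_x:=\min\{1,c|y|^2\}.
\]
Since $g$ is bounded, each $\|\cdot\|_p^p$ in \eqref{norm} is controlled by the corresponding $\|\cdot\|_1$. The operators $\Dt$ and $\Dx$ commute and are bounded on $L^1$. Hence the four numerators are at most a constant times $B_0$, $B_0\omega_t$, $B_0\omega_x$ and $B_0\min\{\omega_t,\omega_x\}$.

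The exponents $\alpha':=\alpha+\theta/2$ and $\beta':=\beta+\theta/2$ add up to $1$. Thus $\omega_t\le\omega_t^{\alpha'}$, $\omega_x\le\omega_x^{\beta'}$ and $\min\{\omega_t,\omega_x\}\le\omega_t^{\alpha'}\omega_x^{\beta'}$. By scaling,
\[
\int\frac{\omega_t^{\alpha'}}{|h|^{1+\alpha}}\dd h\sim b^\alpha\quad(\text{if }\alpha>0),\qquad\int\frac{\omega_x^{\beta'}}{|y|^{d+2\beta}}\dd y\sim c^\beta .
\]
Therefore $\|g\|_W^p\lesssim B_0(1+b^\alpha)(1+c^\beta)\le4B_0^\theta B_t^\alpha B_x^\beta$.
\end{proof}

The next lemma is a form of the Poincar\'e inequality for functions with small support.

\begin{lem}\label{lem:poincare}
Let $g\in L^1(\R^{1+d})$ and $V>0$. If $|\{g(t,\cdot)\neq0\}|\le V$ for a.e.\ $t$ and $\|\Dx g\|_1\le B|y|^2$ for all $y$, then $\|g\|_1\lesssim BV^{2/d}$.
\end{lem}

\begin{proof}
Let $U\subset\R^d$ be the ball of volume $14V$ centered at the origin. Solve the definition of $\Dx g(t,x)$ for $g(t,x)$ and average over $y\in U$. This gives
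\[
|g(t,x)|\le\frac1{|U|}\int_U|\Dx g(t,x)|\dd y+\frac{7}{14V}\|g(t,\cdot)\|_{L^1}.
\]
Integration over $\{g\ne0\}$ yields $\|g\|_1\le B\sup_{y\in U}|y|^2+\frac12\|g\|_1$.
\end{proof}

Finally, let $1\le q\le p$, $0\le\sigma_x<\sigma_x'$, and either $0\le\sigma_t<\sigma_t'<1$ or $\sigma_t=\sigma_t'=0$. Restriction to $\calo\subset\subset\R^d$ gives a bounded map
\begin{equation}\label{local}
W^{\sigma_t',p}(0,T;W^{\sigma_x',p}(\R^d))\to W^{\sigma_t,q}(0,T;W^{\sigma_x,q}(\calo)).
\end{equation}
This is H\"older's inequality in the defining integrals, because $|z|^{\eps-n}$ is locally integrable on $\R^n$. Some loss of smoothness is necessary for fractional orders when $q<p$, see \cite{MS}.

\section{Level Set Approach}\label{sec:level}

Put $a(v):=mv^{m-1}$ and $Q:=[0,T]\times\R^d\times(0,\infty)$. We call $\psi\in C^\infty(Q)$ \emph{admissible} if it is bounded together with all its derivatives and vanishes for $v$ outside a compact subset of $(0,\infty)$. We understand \eqref{kin} as
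\begin{equation}\label{weak}
\int_Q\one_{u>v}\,\big(\partial_t\psi+a(v)\Delta\psi\big)\dd t\dd x\dd v=\int_Q\partial_v\psi\dd\nu\qquad\text{for all admissible }\psi .
\end{equation}
Here $\nu$ is a signed Radon measure on $Q$ such that
\[
\nu_\lambda:=|\nu|\big(\{\lambda\le v\le2\lambda\}\big)<\infty\qquad\text{for all }\lambda>0.
\]
Fix a nonzero function $Z\in C_c^\infty(\R)$ with $0\le Z\le1$ and support in $(1,2)$.

\begin{lem}\label{lem:level}
Let $u\in L^1((0,T)\times\R^d)$ and $\nu$ satisfy \eqref{weak}. Then, for all $\lambda>0$, $h\in\R$ and $y\in\R^d$,
\[
\|\Dt Z(u/\lambda)\|_1\lesssim\frac{\nu_\lambda}{\lambda^2}\,|h|,\qquad
\|\Dx Z(u/\lambda)\|_1\lesssim\frac{\nu_\lambda}{\lambda^2}\,\frac{|y|^2}{\lambda^{m-1}} .
\]
\end{lem}

\begin{proof}
\textit{Step 1:} The kernel.
Let $G(t,x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $H:=t\partial_tG$ for $t>0$, and let both vanish for $t\le0$. Put $\zeta(v):=\lambda^{-1}Z'(v/\lambda)$, so that $\int_0^\infty\zeta(v)\one_{u>v}\dd v=Z(u/\lambda)$. Define
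\[
K_v(t,x):=\partial_v\big[\zeta(v)G(a(v)t,x)\big]=\zeta'(v)\,G(a(v)t,x)+\frac{m-1}{v}\zeta(v)\,H(a(v)t,x).
\]
Both coefficients are $O(\lambda^{-2})$ and vanish unless $\lambda\le v\le2\lambda$. By Lemma \ref{lem:heat},
\begin{equation}\label{kernel}
\sup_t\|K_v(t,\cdot)\|_{L^1}\lesssim\frac1{\lambda^2},\qquad
\|\Dt K_v\|_1\lesssim\frac{|h|}{\lambda^2},\qquad
\|\Dx K_v\|_1\lesssim\frac{|y|^2}{\lambda^{m+1}} .
\end{equation}

\smallskip\noindent
\textit{Step 2:} Representation.
For $\phi\in C_c^\infty(\R^{1+d})$ set
\begin{align*}
\psi(s,z,v)&:=\zeta(v)\iint G\big(a(v)(t-s),x-z\big)\phi(t,x)\dd x\dd t\\
&\phantom{:}=\zeta(v)\iint G(t,x)\,\phi\big(s+t,z+\sqrt{a(v)}\,x\big)\dd x\dd t .
\end{align*}
The second expression shows that $\psi$ is admissible. By Duhamel's formula, it solves the backward heat equation $\partial_s\psi+a(v)\Delta_z\psi=-\zeta\phi$. Hence \eqref{weak} reads
\[
-\iint Z(u/\lambda)\,\phi\dd x\dd t=\int_Q\iint K_v(t-s,x-z)\phi(t,x)\dd x\dd t\dd\nu(s,z,v).
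\]
The first bound in \eqref{kernel} justifies Fubini's theorem. As $\phi$ is arbitrary,
\begin{equation}\label{formula}
Z\big(u(t,x)/\lambda\big)=-\int_QK_v(t-s,x-z)\dd\nu(s,z,v)\qquad\text{for a.e. }(t,x)\in\R^{1+d}.
\end{equation}

\smallskip\noindent
\textit{Step 3:} Conclusion.
For $D=\Dt$ or $D=\Dx$, formula \eqref{formula} gives $\|DZ(u/\lambda)\|_1\le\nu_\lambda\sup_v\|DK_v\|_1$. Now use \eqref{kernel}.
\end{proof}

\section{Application to the Porous Medium Equation}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $-u$ solves \eqref{pme} with data $-u_0$ and $-S$, so it suffices to estimate $u_+^\mu$. Increasing $\sigma_x$ slightly, we may assume $\sigma_x\notin\{0,1\}$. In terms of $\alpha=p\sigma_t$ and $\beta=p\sigma_x/2$, the hypotheses $\sigma_x<\kappa_x$ and $\sigma_t\le\kappa_t$ say that
\begin{equation}\label{exponents}
\rho+(m-1)\beta<\mu p\le\rho+(m-1)(1-\alpha).
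\end{equation}
In particular $\theta=1-\alpha-\beta>0$, and so $\sigma_t<1$ and $\sigma_x<2$. Put
\[
\Lambda:=1+\|u_0\|_{L^\rho}+\|S\|_{L^\rho},\qquad w_k:=Z\Big(\frac{u}{\Lambda k}\Big)\quad\text{for }k\in(0,\infty).
\]

\smallskip\noindent
\textit{Step 1:} Bounds in $L^1$.
Apply Lemma \ref{lem:kin} and Lemma \ref{lem:level} with $\lambda=\Lambda k$. Since $\Lambda\ge1$, they give
\[
|\{w_k(t,\cdot)\ne0\}|\lesssim k^{-\rho},\qquad\|\Dt w_k\|_1\lesssim k^{-\rho}|h|,\qquad\|\Dx w_k\|_1\lesssim k^{1-m-\rho}|y|^2 .
\]
The first bound implies $\|w_k\|_1\lesssim k^{-\rho}$, because $w_k$ vanishes for $t\notin[0,T]$. The first and third imply $\|w_k\|_1\lesssim k^{1-m-\rho-2\rho/d}$, by Lemma \ref{lem:poincare}. So, for a large constant $C$, the hypotheses of Lemma \ref{lem:mixed} hold with
\[
B_t=Ck^{-\rho},\qquad B_x=Ck^{1-m-\rho},\qquad
B_0=\begin{cases}Ck^{-\rho}&\text{if }k\le1,\\ Ck^{1-m-\rho-2\rho/d}&\text{if }k>1.\end{cases}
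\]

\smallskip\noindent
\textit{Step 2:} Bounds in $W$.
Lemma \ref{lem:mixed} yields
\[
\|w_k\|_W^p\lesssim\begin{cases}k^{-\rho-(m-1)\beta}&\text{if }k\le1,\\ k^{-\rho-(m-1)(1-\alpha)-2\rho\theta/d}&\text{if }k>1.\end{cases}
\]
By \eqref{exponents} and $\theta>0$, there is $\eps>0$ such that $\|w_k\|_W\lesssim k^{-\mu}\min\{k,1/k\}^\eps$ for all $k>0$.

\smallskip\noindent
\textit{Step 3:} Conclusion.
Let $c_\mu:=\int_0^\infty Z(1/k)k^{\mu-1}\dd k\in(0,\infty)$. A change of variables gives the layer cake formula
\begin{equation}\label{layer}
\int_0^\infty Z(r/k)\,k^{\mu-1}\dd k=c_\mu r_+^\mu\qquad(r\in\R).
\end{equation}
Take $r=u/\Lambda$ and apply Minkowski's integral inequality to each term of \eqref{norm}. We obtain
\[
\|u_+^\mu\|_W\lesssim\Lambda^\mu\int_0^\infty\|w_k\|_W\,k^{\mu-1}\dd k\lesssim\Lambda^\mu\int_0^\infty\min\{k,1/k\}^\eps\,\frac{\mathrm dk}{k}\lesssim\Lambda^\mu .
\]
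Restricting to $t\in(0,T)$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
(i) Take $\rho=\mu=1$ in Theorem \ref{thm:main}.

(ii) If $s>0$, then $p\in(1,m]$, and $\kappa_t$ and $\kappa_x>0$ are the exponents of part (i). Choose $\sigma_x'\in(\sigma_x,\kappa_x)$. Choose $\sigma_t'\in(\sigma_t,\kappa_t)$ if $\sigma_t>0$, and $\sigma_t'=0$ otherwise. The claim follows from part (i) and \eqref{local}. If $s=0$, then $q=1$, $\sigma_x=0$ and $\sigma_t<1$. These exponents are also allowed for small $s>0$, since $\kappa_t\to1$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
(i) Put $r:=\max\{1,\mu p-m+1\}$. Then $1\le r<\rho$ and $r<\mu p\le m-1+r$. Apply Theorem \ref{thm:main} with $r$ in place of $\rho$ and with $\sigma_t=0$. This suffices, because $\|\cdot\|_{L^r}\lesssim\|\cdot\|_{L^1\cap L^\rho}$ and
\[
\kappa_x=\frac2p\min\Big\{\frac{\mu p-1}{m-1},1\Big\}\ge\frac2p\cdot\frac{\mu p-1}{m-2+\rho}.
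\]

(ii) Apply Theorem \ref{thm:main} with $\rho=1$ and $p=m/\mu$, for which $\kappa_x=2\mu/m$, and use \eqref{local}.
\end{proof}

\begin{rem}
If $\rho<\mu p<m-1+\rho$, both critical orders are attained by the mixed difference. With $M:=\|u_0\|_{L^\rho}+\|S\|_{L^\rho}$, Lemmas \ref{lem:level} and \ref{lem:kin} give
\[
\|\Dt\Dx Z(u/\lambda)\|_p^p\lesssim(M/\lambda)^\rho\min\{|h|,\lambda^{1-m}|y|^2\}.
\]
Insert this into \eqref{layer} and split the integral at $\lambda^{m-1}=|y|^2/|h|$. The result is
\[
\|\Dt\Dx u^{[\mu]}\|_p\lesssim M^{\rho/p}\,|h|^{\kappa_t}|y|^{\kappa_x}.
\]
\end{rem}

\appendix

\section{Kinetic Solutions}\label{app:kin}

Entropy solutions are understood in the sense of \cite{CP}, as in \cite[Appendix A]{GST}. We use only the following parts of the definition. First, $u\in C([0,T];L^1(\R^d))$ and $u(0)=u_0$. Second, there is a measure $q\ge0$ on $(0,T)\times\R^d\times\R$ such that $f:=\one_{v<u}-\one_{v<0}$ satisfies
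\begin{equation}\label{def}
\partial_tf-m|v|^{m-1}\Delta f=\partial_vq+S\delta_{v=u}
\end{equation}
in distributions. Third, the $v$-marginal of $q$ has a bounded density which tends to $0$ as $|v|\to\infty$. These properties are preserved when $u$, $u_0$ and $S$ change sign and $q$ is reflected in $v$.

The bounds in the next lemma are of a standard kind, compare \cite[Appendix A]{GST}. We prove them in the form in which they are used.

\begin{lem}\label{lem:kin}
Let $\rho\in[1,\infty)$, $u_0,S\in L^1\cap L^\rho$ and $M:=\|u_0\|_{L^\rho}+\|S\|_{L^\rho}$. The entropy solution satisfies \eqref{weak} with a measure $\nu$ such that, for all $\lambda>0$,
\[
\frac{\nu_\lambda}{\lambda^2}+\sup_{t\in[0,T]}|\{u(t)>\lambda\}|\lesssim\Big(\frac M\lambda\Big)^\rho .
\]
\end{lem}

\begin{proof}
\textit{Step 1:} The measure $\nu$.
Let $\psi$ be admissible, extended by zero to $v\le0$, and let $\tau\in(0,T]$. Test \eqref{def} with $\psi$ times cut-off functions which tend to $1$ in $x$ and to $\one_{(0,\tau)}$ in $t$. We may pass to the limit because $f\in C([0,T];L^1_{x,v})$, $S\in L^1$, and $q$ is finite on bounded ranges of $v$. We obtain
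\[
\int_{t<\tau}f\,(\partial_t\psi+a\Delta\psi)=\Big[\iint f\psi\dd x\dd v\Big]_{t=0}^{t=\tau}+\int_{t<\tau}\partial_v\psi\dd q-\int_0^\tau\!\!\int S\,\psi(t,x,u)\dd x\dd t .
\]
For $v>0$ we have $f=\one_{u>v}$, and
\[
\int_0^\infty\one_{u>v}\,\psi\dd v=\int_0^\infty(u-v)_+\,\partial_v\psi\dd v,\qquad\psi(t,x,u)=\int_0^\infty\one_{u>v}\,\partial_v\psi\dd v .
\]
So the right-hand side equals $\int_Q\partial_v\psi\dd\nu^\tau$, where
\begin{equation}\label{nu}
\nu^\tau:=\one_{t<\tau}\,q+(u(\tau)-v)_+\,\delta_{t=\tau}-(u_0-v)_+\,\delta_{t=0}-\one_{t<\tau}\one_{u>v}\,S .
\end{equation}
This proves \eqref{weak} with $\nu:=\nu^T$.

\smallskip\noindent
\textit{Step 2:} Its mass.
If $\psi$ depends only on $v$, Step 1 gives $\int\psi'(v)\dd\nu^\tau=0$. Hence the $v$-marginal of $\nu^\tau$ has constant density. This constant is $0$, since the marginal density of each term in \eqref{nu} tends to $0$ as $v\to\infty$. The first two terms are non-negative, so their marginal densities add up to at most
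\[
N(v):=\int(u_0-v)_+\dd x+\int_0^T\!\!\int|S|\one_{u>v}\dd x\dd t .
\]
It follows that the marginal density of $|\nu|$ is at most $2N$, and that $\int(u(\tau)-v)_+\dd x\le N(v)$ for a.e.\ $v>0$. The last inequality extends to all $v>0$, since its left side is continuous and $N$ is non-increasing. Therefore
\begin{equation}\label{mass}
\nu_\lambda\le2\lambda N(\lambda),\qquad\sup_{\tau\in[0,T]}|\{u(\tau)>2\lambda\}|\le N(\lambda)/\lambda .
\end{equation}

\smallskip\noindent
\textit{Step 3:} Conclusion.
It remains to show that $P(\lambda):=\lambda^{\rho-1}N(\lambda)\lesssim M^\rho$. For $\rho=1$ this is clear. For $\rho>1$, put $\eps:=2^{-\rho}/T$ and distinguish whether $|S|>\eps\lambda$ or not. By \eqref{mass},
\begin{align*}
N(2\lambda)&\le\int_{u_0>2\lambda}u_0\dd x+\iint_{|S|>\eps\lambda}|S|\dd x\dd t+\eps\lambda\int_0^T|\{u(t)>2\lambda\}|\dd t\\
&\le CM^\rho\lambda^{1-\rho}+2^{-\rho}N(\lambda).
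\end{align*}
Thus $P(2\lambda)\le C'M^\rho+\frac12P(\lambda)$. Since $N$ is bounded, $P$ is bounded on each interval $(0,R]$. Taking the supremum over this interval gives $P\le2C'M^\rho$ there, and $R$ is arbitrary.
\end{proof}

\section{Heat Kernels}\label{app:heat}

Recall that $G$ is the heat kernel and $H=t\partial_tG$, both extended by zero to $t\le0$.

\begin{lem}\label{lem:heat}
For $a>0$, let $F(t,x)$ be $G(at,x)$ or $H(at,x)$. With constants depending only on $d$,
\[
\sup_t\|F(t,\cdot)\|_{L^1}\lesssim1,\qquad\|\Dt F\|_1\lesssim|h|,\qquad\|\Dx F\|_1\lesssim|y|^2/a .
\]
\end{lem}

\begin{proof}
For $t>0$ we have $F(t,x)=(at)^{-d/2}\Phi(x/\sqrt{at})$ with a fixed Schwartz function $\Phi$. Hence
\[
\|F(t,\cdot)\|_{L^1}\lesssim1,\qquad\|\partial_t^2F(t,\cdot)\|_{L^1}\lesssim t^{-2},\qquad\|\nabla^3F(t,\cdot)\|_{L^1}\lesssim(at)^{-3/2}.
\]
The function $\Dt F(t,\cdot)$ vanishes for $t<-2|h|$. Its $L^1$ norm is $O(1)$ for all $t$, and $O(h^2t^{-2})$ for $t\ge4|h|$. Integration in $t$ gives the second bound. In the same way,
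\[
\|\Dx F\|_1\lesssim\int_0^\infty\min\big\{1,|y|^3(at)^{-3/2}\big\}\dd t=\frac{3|y|^2}{a}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{BGW} S.~Bruno, B.~Gess and H.~Weber, \emph{Optimal regularity in time and space for stochastic porous medium equations}, arXiv:2110.01637.

\bibitem{CP} G.-Q.~Chen and B.~Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 645--668.

\bibitem{Ebm} C.~Ebmeyer, \emph{Regularity in Sobolev spaces for the fast diffusion and the porous medium equation}, J. Math. Anal. Appl. \textbf{307} (2005), 134--152.

\bibitem{Ges} B.~Gess, \emph{Optimal regularity for the porous medium equation}, J. Eur. Math. Soc. \textbf{23} (2021), 425--465.

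\bibitem{GS} B.~Gess and J.~Sauer, \emph{Optimal regularity in time and space for nonlocal porous medium type equations}, arXiv:2311.06225.

\bibitem{GST} B.~Gess, J.~Sauer and E.~Tadmor, \emph{Optimal regularity in time and space for the porous medium equation}, Anal. PDE \textbf{13} (2020), 2441--2480; arXiv:1902.08632.

\bibitem{GP} F.~Golse and B.~Perthame, \emph{Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam. \textbf{29} (2013), 1477--1504.

\bibitem{HWZ} Z.~Hao, Z.~Wu and X.~Zhang, \emph{Kinetic Fokker--Planck equations with nonlinear diffusion}, arXiv:2607.00458.

\bibitem{JV} P.-E.~Jabin and L.~Vega, \emph{A real space method for averaging lemmas}, J. Math. Pures Appl. \textbf{83} (2004), 1309--1351.

\bibitem{LS} N.~Lindemulder and S.~Sonner, \emph{Cauchy problem for singular-degenerate porous medium type equations: well-posedness and Sobolev regularity}, arXiv:2312.01863.

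\bibitem{LPT} P.-L.~Lions, B.~Perthame and E.~Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. \textbf{7} (1994), 169--191.

\bibitem{MS} P.~Mironescu and W.~Sickel, \emph{A Sobolev non embedding}, Rend. Lincei Mat. Appl. \textbf{26} (2015), 291--298.

\bibitem{TT} E.~Tadmor and T.~Tao, \emph{Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs}, Comm. Pure Appl. Math. \textbf{60} (2007), 1488--1521.

\bibitem{Tri} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
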